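# Sharp limits on level correlations and excitation lineshapes in quantum dots with alloy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The selective luminescence spectra of an array of alloy quantum dots are governed by the correlation coefficient $\rho$ between the ground level and a degenerate excited level. We find the largest $\rho$ that white-noise disorder can produce in a radial single well of arbitrary profile. For uniform disorder it is attained only by the hard-wall dot, whose excitation spectrum is therefore the sharpest possible. For the first excited level of a flat dot this gives $\rho\le0.795$. If the disorder weakens away from the center, the best bound is $\rho<\sqrt3/2$. With uniform disorder the excitation doublet is resolved for confinement convex in $r^2$ and unresolved for confinement concave in $r^2$, the parabola being marginal. No dot in these classes reaches the values 0.94–0.945 fitted to InGaAs spectra.

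## I. INTRODUCTION

Photoluminescence excitation (PLE) and selectively excited photoluminescence (PL) of an array of isolated quantum dots measure the joint distribution of two levels of the same dot. Tsiper [1] calculated this distribution for axially symmetric dots with composition fluctuations, which split the twofold excited level. Apart from energy scales, his lineshape depends on a single number $\rho$, the correlation coefficient of the level shifts. The data of Ref. [2] required $\rho=0.94$. A later extension to magnetic fields, with new measurements, gave $0.945$ [3].

The value calculated in Ref. [1] was $0.795$, obtained with the wave functions of a hard-wall cylinder as a trial choice. Fluctuations of dot shape and size were proposed to explain the difference [1,3]. It remained possible, however, that a better confining potential would remove it. To our knowledge the range of $\rho$ allowed by alloy disorder has not been determined.

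In this paper we solve this problem for radial single wells, for every angular momentum, in two and three dimensions. The trial choice of Ref. [1] turns out to be the exact optimum: any other well has a smaller $\rho$ and a more blurred spectrum. We also obtain the best bound for position-dependent disorder, and a criterion on the potential for the doublet to be resolved. The bounds limit the share of the level variance that alloy disorder can supply.

The closest mathematical results concern eigenvalue ratios [4,5], norms of the ground state alone [6], and the ordering of levels in potentials convex or concave in $r^2$ [7]. They do not bound $\rho$, which involves fourth-order integrals of two different eigenfunctions. From Ref. [4] we borrow the logarithmic derivative of the eigenfunction ratio and its Bessel-product analysis. From Ref. [6] we borrow the idea of comparing with the ground state of a ball. The step specific to our problem is to use a different comparison ball at each radius.

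Section II reduces the lineshape to $\rho$. Section III develops the comparison, and Section IV derives the bounds. Section V applies them to the spectra.

## II. LINESHAPE OF A DEGENERATE LEVEL

In this section we define the model and show that the confinement affects the scaled PLE lineshape only through $\rho$.

As in Ref. [1], the excitation is described by one envelope function, oscillator strengths are equal, and the disorder is treated in first-order degenerate perturbation theory. The unperturbed Hamiltonian is $-\nabla^2+U(r)$ in dimension $d=2$ or $3$. The potential is finite on $0\le r<R_0$, with a hard wall at $R_0$ if $R_0<\infty$. We call the dot a *single well* if $U$ is nondecreasing. Steps are allowed, and all dots below are single wells.

Let $u(r)$ be the ground state, with energy $E_0$. Let $v(r)$ be the radial function of the lowest level with angular momentum $\ell\ge1$, with energy $E_0+\Delta$. Both functions are positive and satisfy $\int u^2d^dr=\int v^2d^dr=1$. Both levels are assumed to lie below any continuum. Thus $u$ and $v$ either vanish at the wall with finite slopes or decay exponentially together with their derivatives. When discussing spectra we exclude accidental degeneracy with other levels.

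The random potential is Gaussian, with zero mean and

$$\langle V(\mathbf r)V(\mathbf r')\rangle=\gamma(r)\,\delta(\mathbf r-\mathbf r').$$

The case $d=3$ describes spherical dots. The case $d=2$ describes axially symmetric dots in which the vertical motion separates, with wave function $\chi(z)$. Then $\gamma(r)=\int\gamma(r,z)\chi^4(z)\,dz$.

Let $S_1,\dots,S_n$ be real angular harmonics of the excited level, normalized so that the angular mean of $S_aS_b$ is $\delta_{ab}$. They obey $\sum_aS_a^2=n$. The ground-state shift is $\epsilon_0=\int Vu^2d^dr$. The secular matrix is $\bar\epsilon\,\delta_{ab}+T_{ab}$, where

$$\bar\epsilon=\int Vv^2\,d^dr,\qquad T_{ab}=\int Vv^2(S_aS_b-\delta_{ab})\,d^dr .$$

The variances of $\epsilon_0$ and $\bar\epsilon$ are $\sigma_0^2=\int\gamma u^4d^dr$ and $\sigma^2=\int\gamma v^4d^dr$, assumed finite. Their correlation coefficient is

$$\rho=\frac{1}{\sigma_0\sigma}\int\gamma\,u^2v^2\,d^dr. \tag{1}$$

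The factor $S_aS_b-\delta_{ab}$ has zero angular mean. Hence the Gaussian matrix $T$ is independent of $(\epsilon_0,\bar\epsilon)$. Its covariances are $\sigma^2$ times purely angular averages, so the mean eigenvalue density $Q(z)$ of $T/\sigma$ depends on neither $U$ nor $\gamma$.

Denote by $G(z;\tau)$ the centered Gaussian of variance $\tau$. At fixed $\epsilon_0$, the shift $\bar\epsilon$ has mean $\rho\sigma\epsilon_0/\sigma_0$ and variance $\sigma^2(1-\rho^2)$. The joint density of the ground level and an excited sublevel is therefore

$$P(\epsilon_0,\epsilon)=\frac{G(\epsilon_0;\sigma_0^2)}{\sigma}\,D_\rho\!\left(\frac{\epsilon}{\sigma}-\rho\frac{\epsilon_0}{\sigma_0}\right),\qquad D_\rho=Q*G(\,\cdot\,;1-\rho^2). \tag{2}$$

The function $D_\rho$ is the PLE lineshape.

For $d=2$ one has $Q=2|z|e^{-z^2}$, and Eq. (2) is the result of Ref. [1]. With $\kappa=2(1-\rho^2)$ and $\eta=z/\sqrt{\kappa(1+\kappa)}$, that result can be written as

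$$\frac{D_\rho(z)}{D_\rho(0)}=e^{-\kappa\eta^2}h(\eta),\qquad h(\eta)=e^{-\eta^2}+\sqrt\pi\,\eta\,\mathrm{erf}\,\eta . \tag{3}$$

Since $h'=\sqrt\pi\,\mathrm{erf}\,\eta$, the ratio $h'/(2\eta h)$ decreases from 1 to 0 on $\eta>0$. This recovers the criterion of Ref. [1]: there are two peaks exactly when $\kappa<1$, that is, $\rho>1/\sqrt2$. Equation (3) also shows that the peak-to-dip ratio increases with $\rho$.

The triplet of a spherical dot ($d=3$, $\ell=1$) is also explicit. Here $S_a=\sqrt3\,r_a/r$, and angular averaging shows that $T/\sigma$ is a traceless real symmetric matrix with weight $\exp[-5\,\mathrm{tr}(T/\sigma)^2/12]$. Such random $3\times3$ matrices have also been used for triplet excitons [8]. Writing the eigenvalues as $z$ and $-z/2\pm q$ gives the weight $|q(9z^2/4-q^2)|\,e^{-5z^2/8-5q^2/6}$. Integration over $q$ yields

$$Q(z)=\sqrt{5/2\pi}\,\Big[\big(\tfrac{15}{8}z^2-1\big)e^{-5z^2/8}+2e^{-5z^2/2}\Big],$$

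and the convolution in Eq. (2) gives

$$D_\rho(z)=\big(1+\tfrac{12}{5}\partial_z^2\big)G\big(z;\tfrac95-\rho^2\big)+2\,G\big(z;\tfrac65-\rho^2\big). \tag{4}$$

## III. COMPARISON WITH A HARD-WALL DOT

In this section we show that, at each radius, the wave functions of a single well are bounded by those of a suitably chosen hard-wall dot.

### A. Basic identities

Define

$$g=\frac vu,\qquad \varphi=-\frac{ru'}{u},\qquad y=\frac{rg'}{g}.$$

Both $\varphi$ and $y$ are positive on $(0,R_0)$. For $\varphi$, note that $(r^{d-1}u')'=(U-E_0)r^{d-1}u$. The function $r^{d-1}u'$ starts from zero, decreases while $U<E_0$, and never decreases afterwards. If it returned to zero, $u$ could not vanish at the outer boundary.

For $y$, put $w=r^{d-1}(uv'-u'v)=r^{d-1}u^2g'$. The radial equations give

$$w'=\big[\ell(\ell+d-2)/r^2-\Delta\big]\,r^{d-1}uv. \tag{5}$$

Thus $w$ vanishes at both ends, and first rises and then falls. Hence $w>0$.

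Consider now a second dot, whose quantities carry a tilde. Define

$$W=r^{d-2}u\tilde u\,(\varphi-\tilde\varphi),\qquad Z=r^{d-2}uv\tilde g\,(y-\tilde y)=\tilde g\,w-r^{d-1}uv\,\tilde g' .$$

Both vanish at $r=0$. Differentiating, and using the radial equations and Eq. (5) for both dots, we find

$$W'=r^{d-1}u\tilde u\,K,\qquad K=(E_0-U)-(\tilde E_0-\tilde U), \tag{6}$$

$$Z'=r^{d-1}uv\tilde g\left[\tilde\Delta-\Delta+\frac{2(\varphi-\tilde\varphi)\,\tilde y}{r^2}\right]. \tag{7}$$

We shall also need the dimensionless integrals

$$A_p(r)=\int_0^1\left[\frac{u(\lambda r)}{u(r)}\right]^p\lambda^{d-1}d\lambda,\qquad B(r)=\int_1^\infty\left[\frac{u(\lambda r)}{u(r)}\right]^4\lambda^{d-1}d\lambda ,$$

where $u=0$ beyond a wall.

### B. Properties of the hard-wall dot

For $U=0$ inside a hard wall of radius $R$, the quantities $\varphi,y,A_p,B$ depend only on $x=r/R$. Call them $\Phi,Y,a_p,b$. We show that

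$$Yb\ \text{ is strictly decreasing},\qquad Ya_p\ \text{ is strictly increasing if } p\ge1+d/2. \tag{8}$$

Put $\nu=d/2-1$ and $s=x^2$. The radial functions are $x^{-\nu}J_\nu(j_{\nu,1}x)$ and $x^{-\nu}J_{\nu+\ell}(j_{\nu+\ell,1}x)$, where $j_{\nu,k}$ is the $k$th positive zero of $J_\nu$. Their product expansions are

$$\tilde u\propto\prod_{k\ge1}\Big(1-\frac s{\alpha_k}\Big),\qquad \tilde v\propto x^\ell\prod_{k\ge1}\Big(1-\frac s{\beta_k}\Big),$$

with $\alpha_k=(j_{\nu,k}/j_{\nu,1})^2$ and $\beta_k=(j_{\nu+\ell,k}/j_{\nu+\ell,1})^2$. In particular $\alpha_1=\beta_1=1$.

For any positive zero $j$ of $J_\nu$, Watson's formula [9] states that

$$\frac{d\ln j}{d\nu}=2\int_0^\infty K_0(2j\sinh t)\,e^{-2\nu t}\,dt ,$$

where $K_0$ is the modified Bessel function. The right side decreases with $j$. Therefore $1<\beta_k<\alpha_k$ for $k\ge2$.

Logarithmic differentiation of the products gives

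$$\Phi=\sum_{k\ge1}\frac{2s}{\alpha_k-s},\qquad Y=\ell-2\sum_{m\ge1}s^m\sum_{k\ge2}\big(\beta_k^{-m}-\alpha_k^{-m}\big).$$

The first series shows that $\Phi$ increases from $0$ to $\infty$, and that

$$\Phi\ge\frac{2s}{1-s},\qquad x\Phi'\ge2\Phi. \tag{9}$$

The second shows that $Y$ is strictly decreasing and concave in $s$ on $[0,1]$.

Near the wall Eq. (5) gives $\tilde w=O((1-x)^3)$, while $\tilde u^2$ is of order $(1-x)^2$. Hence $Y(1)=0$. Concavity then implies $-dY/ds\le Y/(1-s)$, so that

$$-\frac{xY'}{Y}\le\frac{2s}{1-s}\le\Phi. \tag{10}$$

We can now prove (8). We have

$$x\,\partial_x\ln\frac{\tilde u(\lambda x)}{\tilde u(x)}=\Phi(x)-\Phi(\lambda x). \tag{11}$$

This is negative for $\lambda>1$, so $b$ decreases, and so does $Yb$.

For the second assertion put $f=x^d\tilde u^p$. Then $fa_p=\int_0^xf\,dx/x$, which gives $xa_p'=1-(d-p\Phi)a_p$. With Eq. (10),

$$x\,[\ln(Ya_p)]'\ge\frac1{a_p}-N,\qquad N=d-(p-1)\Phi .$$

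The right side is positive wherever $N\le0$. The set where $N>0$ is an interval beginning at $x=0$. On it the function $H=f/N-fa_p$ starts from zero and, by Eq. (9), obeys

$$xH'=\frac{f}{N^2}\big[(p-1)x\Phi'-N\Phi\big]\ge\frac{f\Phi}{N^2}\big[2(p-1)-N\big]>0 .$$

The last step uses $N<d\le2(p-1)$. Hence $H>0$, which means $1/a_p>N$. This proves (8).

Since $Y(0)=\ell$ and $a_p(0)=1/d$, we also obtain

$$Y(x)\,a_p(x)>\ell/d\qquad(0<x<1,\ p\ge1+d/2). \tag{12}$$

### C. Matching at a given radius

Take any single well and any $r_1\in(0,R_0)$. There is a unique $x\in(0,1)$ with $\Phi(x)=\varphi(r_1)$. We show that

$$A_p(r_1)\ge a_p(x),\qquad B(r_1)\ge b(x),\qquad y(r_1)\ge Y(x). \tag{13}$$

As the second dot we use the hard-wall dot of radius $R=r_1/x$, so that $W(0)=W(r_1)=0$. Now $K=\text{const}-U$ is nonincreasing, and by Eq. (6) its weighted integral over $(0,r_1)$ is zero. Hence $W\ge0$ on $(0,r_1)$. Beyond $r_1$ we have $K\le0$, and so $W\le0$. Thus, wherever both dots are defined,

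$$\varphi\ge\tilde\varphi\quad(r<r_1),\qquad\varphi\le\tilde\varphi\quad(r>r_1). \tag{14}$$

It follows that $u/\tilde u$ has its minimum at $r_1$. In particular $u$ cannot vanish before $\tilde u$ does, so $R\le R_0$. Moreover $u(r)/u(r_1)\ge\tilde u(r)/\tilde u(r_1)$ for all $r$, which gives the first two inequalities in (13).

For the third we distinguish two cases.

If $\Delta\le\tilde\Delta$, Eqs. (7) and (14) give $Z'\ge0$ on $(0,r_1)$. Since $Z(0)=0$, we get $Z(r_1)\ge0$.

If $\Delta>\tilde\Delta$, the same equations give $Z'\le0$ on $(r_1,R)$. Since $w>0$, we have $Z\ge-r^{d-1}uv\tilde g'$, and this lower bound tends to zero at $R$ because $Y(1)=0$. Again $Z(r_1)\ge0$.

In both cases $y(r_1)\ge Y(x)$, which completes the proof of (13).

## IV. BOUNDS ON THE LEVEL CORRELATION

In this section we convert the pointwise comparison into bounds on $\rho$.

In place of $r$ we use the accumulated weight

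$$F(r)=\frac1{\sigma_0^2}\int_{|\mathbf r'|<r}\gamma u^4\,d^dr',$$

which runs from 0 to 1. Regard $X=g^2$ as a function of $F$. It is strictly increasing because $y>0$, and Eq. (1) becomes

$$\rho[X]=\int_0^1X\,dF\Big/\Big(\int_0^1X^2dF\Big)^{1/2}.$$

We use a standard property of the star order of distributions [10]. For positive increasing functions $X_1$ and $X_2$,

$$X_1/X_2\ \text{ nondecreasing}\quad\Longrightarrow\quad\rho[X_1]\le\rho[X_2], \tag{15}$$

with equality only if they are proportional.

To see this, scale the two functions to have equal integrals. Then $X_1-X_2$ passes from nonpositive to nonnegative values at some $F_0$. If $c$ is the value of $X_1+X_2$ at $F_0$, then

$$\int(X_1^2-X_2^2)\,dF=\int(X_1-X_2)(X_1+X_2-c)\,dF\ge0 ,$$

because both factors change sign at $F_0$. Equality requires $X_1=X_2$.

### A. Uniform disorder

*For constant $\gamma$, every single well satisfies*

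$$\rho\le\rho_w=\frac{\int_0^1J_\nu^2(j_{\nu,1}x)\,J_{\nu+\ell}^2(j_{\nu+\ell,1}x)\,x^{3-d}dx}{\left[\int_0^1J_\nu^4(j_{\nu,1}x)\,x^{3-d}dx\int_0^1J_{\nu+\ell}^4(j_{\nu+\ell,1}x)\,x^{3-d}dx\right]^{1/2}}. \tag{16}$$

*Equality holds only for a constant potential inside a hard wall.*

The right side is Eq. (1) for the hard-wall dot. For $d=2$, $\ell=1$ it equals $0.795$ [1].

To prove (16), write $A=A_4$ and $a=a_4$. The exponent $p=4$ is allowed in (8). From the definitions, $F=A/(A+B)$ and $rF'=1/(A+B)$. Hence

$$\frac{d\ln g}{dF}=\frac{yA}{F}=\frac{yB}{1-F}. \tag{17}$$

Fix $r_1$ and let $x$ be the matched point of Eq. (13). Let $x_*$ be the point of the hard-wall dot that has the same weight $F$ as $r_1$. These two points generally differ, but Eqs. (8) and (13) cover both orderings:

$$x\ge x_*:\quad yA\ge Y(x)a(x)\ge Y(x_*)a(x_*),$$

$$x\le x_*:\quad yB\ge Y(x)b(x)\ge Y(x_*)b(x_*). \tag{18}$$

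In either case Eq. (17) shows that $d\ln g/dF$ is at least as large as in the hard-wall dot at the same $F$. Therefore $X/\tilde X$ is nondecreasing in $F$, and (15) gives (16).

Suppose that $\rho=\rho_w$. Then the two slopes agree at every $F$. Strict monotonicity in (8) forces $x=x_*$. Both lines of (18) are then equalities, so $A=a$ and $B=b$. Thus $u$ is proportional to $\tilde u$ everywhere, and the dot is a hard-wall dot.

### B. Nonuniform disorder

In a heterostructure the alloy usually occupies only the dot itself. Cutting off the tails of the wave functions in Eq. (1) can increase $\rho$, so this case needs a separate bound.

*If $\gamma\,u^{3-d/2}$ is nonincreasing in $r$, then every single well satisfies*

$$\rho<\frac{\sqrt{d(d+4\ell)}}{d+2\ell}, \tag{19}$$

*and the constant cannot be lowered.*

Since $u$ decreases, the condition holds for every nonincreasing $\gamma$. It also permits $\gamma$ to grow outward, as fast as $u^{-2}$ when $d=2$. For $d=2$, $\ell=1$ the constant is $\sqrt3/2=0.866$.

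Take $p=1+d/2$, so that $\gamma u^{4-p}$ is nonincreasing. Wherever $\gamma>0$,

$$\frac{F}{rF'}=\int_0^1\frac{\gamma(\lambda r)\,u^4(\lambda r)}{\gamma(r)\,u^4(r)}\,\lambda^{d-1}d\lambda\ge A_p(r).$$

Equations (12) and (13) then give

$$\frac{d\ln g}{d\ln F}\ge yA_p>\frac\ell d .$$

Thus $X/F^{2\ell/d}$ is strictly increasing. By (15), $\rho<\rho[F^{2\ell/d}]$, and the latter equals the right side of (19).

To see that the constant is optimal, let $\gamma$ be constant for $r<\delta$ and zero outside, in any well. As $\delta\to0$, we have $u\to$ const and $g\propto r^\ell$ on the disordered region. Then $X\propto F^{2\ell/d}$ in the limit, and $\rho$ approaches the bound.

### C. Parabolic confinement as a dividing case

For $U\propto r^2$ and constant $\gamma$, Eq. (1) gives

$$\rho_h=\frac{\Gamma(d/2+\ell)}{\sqrt{\Gamma(d/2)\,\Gamma(d/2+2\ell)}} .$$

*Let $\gamma$ be constant. If $U$ is convex in $r^2$, with or without a wall, then $\rho\ge\rho_h$. If $U$ is concave in $r^2$ and there is no wall, then $\rho\le\rho_h$. Equality holds only for a parabolic well without a wall.*

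We repeat the comparison with a parabolic second dot, for which $\tilde u=e^{-\omega r^2/2}$, $\tilde\varphi=\omega r^2$, $\tilde g=r^\ell$ and $\tilde y=\ell$. Given $r_1$, choose $\omega=\varphi(r_1)/r_1^2$, so that $W(r_1)=0$. The functions $a$ and $b$ now refer to this dot and depend on $x=\sqrt\omega\,r$. By Eq. (11) with $\Phi=x^2$, $a$ is strictly increasing and $b$ is strictly decreasing. So (8) holds with $p=4$ and $Y=\ell$.

Let $U$ be convex in $r^2$. Then $K$ is concave in $r^2$. At the outer boundary $Z$ tends to zero, and $W$ has a nonnegative limit because $u'<0$. We claim that $W\le0$ before $r_1$ and $W\ge0$ after it.

If $W$ were positive somewhere before $r_1$, then $K$ would take a positive and later a negative value in $(0,r_1)$. By concavity $K<0$ beyond $r_1$, and $W$ would have a negative limit.

If $W$ were negative somewhere after $r_1$, then $K$ would take a negative and later a positive value beyond $r_1$. By concavity $K<0$ on $(0,r_1)$, contradicting $W(0)=W(r_1)=0$.

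The claim follows, so the inequalities (14) are reversed. Hence $u/\tilde u$ has its maximum at $r_1$, which gives $A\le a$ and $B\le b$. Next integrate Eq. (7) from $0$ to $r_1$ if $\Delta\ge\tilde\Delta$, and from $r_1$ to the outer boundary otherwise. In both cases $Z(r_1)\le0$, that is, $y\le\ell$.

If $x\le x_*$ we obtain $yA\le\ell\,a(x_*)$. If $x\ge x_*$ we obtain $yB\le\ell\,b(x_*)$. By Eq. (17), $\tilde X/X$ is nondecreasing, and (15) gives $\rho\ge\rho_h$.

If $U$ is concave in $r^2$, the sign argument applies to $-K$ and $-W$, since $W(\infty)=0$. Then (14) holds as written. So does (13) for $p=4$, because $Z(\infty)=0$. The argument of Section IV A gives $\rho\le\rho_h$. In both cases the condition for equality follows as it did there.

## V. DISCUSSION

Equations (2) and (16) have a direct spectroscopic meaning. For uniform disorder,

$$D_\rho=D_{\rho_w}*G(\,\cdot\,;\rho_w^2-\rho^2).$$

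In units of $\sigma$, *the PLE line of any single well is the hard-wall line with an additional Gaussian broadening.* This holds for every $\ell$, and includes the doublet (3) and the triplet (4).

For the first doublet of a flat dot, $\rho_h=1/\sqrt2$, which is precisely the threshold for two peaks in Eq. (3). With uniform disorder, every nonparabolic well convex in $r^2$ therefore has a resolved doublet, with $0.707<\rho\le0.795$. Every well concave in $r^2$, for instance a Gaussian well, has a single peak. Among the power laws $U\propto r^q$ with $q>0$, the doublet is resolved exactly when $q>2$. For $d=2$ and $\ell\ge3$, the bound (19) is at most $\sqrt7/4<1/\sqrt2$, so these doublets are never resolved.

The resolution that can be reached is poor. The maximum of Eq. (3) gives the following values for $d=2$, $\ell=1$.

| Case | $\rho$ | Peak-to-dip ratio |
|---|---|---|
| Any single well, uniform disorder | $\le0.795$ | at most about 1.03 |
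| Any single well, $\gamma u^2$ nonincreasing | $<0.866$ | at most about 1.15 |
| Fit of Ref. [1] | 0.94 | about 1.59 |

The second row includes thin lenses in the adiabatic approximation. For a lens of thickness $t(r)$ with hard faces, $U=\pi^2/t^2$ and $\gamma\propto1/t$. The inequality $R\le R_0$ of Section III C and Eq. (9) give

$$\varphi(r)\ge\Phi(r/R_0)\ge\frac{2r^2}{R_0^2-r^2}.$$

Hence $u/(1-r^2/R_0^2)$ is nonincreasing. It follows that $\gamma u^2$ is nonincreasing for $t\propto(1-r^2/R_0^2)^\beta$ with $0\le\beta\le2$. This family contains the flat ellipsoid and the parabolic cap.

The bounds also limit the alloy contribution when other sources of disorder are present. We assume only that the other shifts are additive and independent of the composition fluctuations. Let $\sigma,\sigma_0,\rho$ now describe the total shifts, and let the superscript "al" denote the alloy part. For every real $\lambda$,

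$$\mathrm{Var}(\bar\epsilon-\lambda\epsilon_0)\ge\mathrm{Var}(\bar\epsilon^{\,\rm al}-\lambda\epsilon_0^{\rm al})\ge(\sigma^{\rm al})^2\,(1-\rho_{\max}^2),$$

where $\rho_{\max}$ is the applicable bound, (16) or (19). The minimum of the left side over $\lambda$ is $\sigma^2(1-\rho^2)$. The same argument applies with the two levels exchanged, so

$$\frac{(\sigma^{\rm al})^2}{\sigma^2},\ \ \frac{(\sigma_0^{\rm al})^2}{\sigma_0^2}\ \le\ \frac{1-\rho^2}{1-\rho_{\max}^2}. \tag{20}$$

If the fitted $\rho=0.94$ is taken as the total correlation, uniform alloy disorder supplies at most 32% of either variance. The nonuniform disorder of Section IV B supplies at most 47%. For $\rho=0.945$ the limits are about 29% and 43%. Within the model, the additional mechanism suggested in Refs. [1,3] is thus necessary, and it supplies most of the variance.

Reference [1] estimated $\sigma_0^{\rm al}=13$ meV against a total of 18.2 meV. This is 51% of the variance and exceeds both limits. The value 13 meV follows from the parameters given there if one counts one alloy site per cubic cell. The zinc-blende lattice has four cation sites per cell, which halves the estimate and removes the conflict.

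Some restriction on the well is unavoidable: in a narrow ring $u$ and $v$ nearly coincide, and $\rho$ approaches 1. We have not proved bounds for nonseparable dots beyond the adiabatic approximation, for different electron and hole envelopes, or for disorder strong enough to mix the shells.

## VI. CONCLUSION

We have determined the largest correlation between the ground level and a degenerate excited level that white-noise disorder can produce in a radial single well. The results hold for every angular momentum in two and three dimensions. For uniform disorder the hard-wall dot is the unique optimum, and every other scaled excitation spectrum is a broadened copy of its spectrum. For disorder that weakens outward, the optimal constant is given by Eq. (19). In flat dots with uniform disorder, parabolic confinement is the threshold for a resolved doublet.

The correlation fitted to InGaAs arrays lies above both bounds. Within the model it cannot be obtained by adjusting the confinement, and it implies that composition fluctuations account for less than half of the variance of the levels.
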